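\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NBr}{N_{\mathrm{Br}}}
\newcommand{\tBr}{\tau_{\mathrm{Br}}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Counting Ch\^atelet surfaces that fail the Hasse principle]
{Counting Ch\^atelet surfaces that fail\\ the Hasse principle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Bret\`eche and Browning found an asymptotic formula for the number of
Ch\^atelet surfaces $Y^2+Z^2=(aT^2+b)(cT^2+d)$ of bounded height that fail the
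Hasse principle. We give a short proof, in which lattice point counting
replaces the character sum estimates and no classification of $2$-adic cases is
needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

A variety over $\QQ$ fails the Hasse principle if it has a point over $\QQ_v$
for each place $v$ and yet has no rational point. Some of the simplest examples
are Ch\^atelet surfaces, the smooth proper models of equations
$Y^2-eZ^2=f(T)$ with $e$ a non-square and $f$ a separable cubic or quartic.
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS} showed that these
can fail the principle only if $f$ is a product of two irreducible quadratics.
This paper concerns the surfaces $X_x$ given by
\begin{equation}\label{eq:surface}
Y^2+Z^2=(aT^2+b)(cT^2+d),
\end{equation}
where $x=(a,b,c,d)$. We write
\[
\Delta=ad-bc,\qquad D=abcd\Delta,
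\]
and require $D\neq0$. This family contains Iskovskikh's counter-example
\cite{Isk}, and Colliot-Th\'el\`ene, Coray and Sansuc \cite{CCS} gave a
criterion for its members to have a rational point.

The frequency of counter-examples in \eqref{eq:surface} was determined by de la
Bret\`eche and Browning \cite{BB}. Rome \cite{Rome} later found that they make
up a positive proportion of the subfamily $|\Delta|=1$. He works directly with
Hilbert symbols, as we shall, but takes the $2$-adic analysis from \cite{BB}.
For other families, Bright \cite{Bright} has given conditions under which
almost no member has a Brauer--Manin obstruction, Santens \cite{Santens} has
counted the diagonal quartic surfaces that have one, and Frei and Sofos
\cite{FS} have proved the Hasse principle for random conic bundle surfaces. We
know of no proof of the asymptotic formula in \cite{BB} other than the original
one.

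Let $\cB$ be the set of square-free positive integers all of whose prime
factors are $3$ modulo $4$. Following \cite{BB}, we normalise the coefficients
to lie in
\begin{equation}\label{eq:S}
S=\left\{x\in\ZZ^4:
\begin{array}{l}
D\neq0,\ \gcd(a,b,c,d)=1\\
\gcd(a,c),\ \gcd(b,d)\text{ square-free}\\
\gcd(a,b),\ \gcd(c,d)\in\cB
\end{array}\right\}.
\end{equation}
With $|\cdot|$ denoting the supremum norm, the quantity to be estimated is
\[
\NBr(P)=\tfrac18\,\#\{x\in S: |x|\leq P,\ X_x\text{ fails the Hasse principle}\}.
\]
The factor $\frac18$ accounts for the symmetries taking $x$ to $-x$, to
$(c,d,a,b)$ and to $(b,a,d,c)$. This is the counting function of \cite{BB}; see
(2.2) and (5.2) there.

Let $S_p$ be the set of $x\in\ZZ_p^4$ with $D\neq0$ that satisfy the conditions
which \eqref{eq:S} places on the $p$-adic valuations of $a,b,c,d$. Let $\tau_p$
be the Haar measure of the set of $x\in S_p$ for which the Hilbert symbol
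$(-1,aT^2+b)_p$ takes exactly one value on the $\QQ_p$-solutions of
\eqref{eq:surface} with $Y^2+Z^2\neq0$. We shall prove the following result.

\begin{theorem}\label{t:main}
As $P\to\infty$ we have
\[
\NBr(P)=\frac{\tBr P^4}{(\log P)^{1/4}}
+O\left(\frac{P^4(\log\log P)^{12}}{(\log P)^{3/4}}\right),
\]
where
\[
\tBr=\frac{3}{2^{9/4}\,\Gamma(3/4)}\prod_p\Big(1-\frac1p\Big)^{-1/4}\tau_p>0.
\]
\end{theorem}

This contains the main theorem of de la Bret\`eche and Browning
\cite[Thm.~1.3]{BB}, whose error term is
$O_\varepsilon(P^4(\log P)^{-3/4+\varepsilon})$. Their results on the
proportion of locally soluble surfaces are neither used nor reproved here.

We keep the outline of their argument. In a counter-example the Hilbert symbol
must be constant at every place. For a typical prime $p\equiv3\pmod 4$ this
forbids $aT^2+b$ and $cT^2+d$ from having a common root modulo $p$, which leads
to a sieve problem of dimension $\frac14$ on the divisors of $\Delta$. Plain
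inclusion--exclusion is enough, because the relevant divisors are sparse. That
Legendre's sieve can give asymptotic formulae in dimension below $\frac12$ goes
back to Iwaniec \cite{Iw}.

There are two simplifications. First, in \cite{BB} the common root is detected
by the conditions $p\mid\Delta$ and $(\frac{-ab}{p})=1$. The resulting sums are
treated with the Burgess bound, Heath-Brown's large sieve for real characters,
a uniform bound for divisor sums over binary forms and an equidistribution
estimate of Le Boudec. We instead \emph{fix the root}. The condition then says
that $(a,b)$ and $(c,d)$ lie in one and the same plane lattice. As
$\Delta\neq0$ they are independent, and pairs of independent vectors can be
counted uniformly in the lattice. None of the four tools is needed. We do
average a successive minimum over the lattices, a device familiar from Daniel
\cite{Daniel} and from Browning and Heath-Brown \cite{BHB}.

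Second, we never determine the local conditions at $2$, or at the primes
dividing one of the greatest common divisors in \eqref{eq:S}. We need only that
they are locally constant, with an explicit radius. The sign in the reciprocity
law then averages to zero because of the real place. So asymptotically half of
the surfaces with constant symbols are counter-examples, a phenomenon that
Santens \cite{Santens} established for his family by other means.

Beyond classical facts about Hilbert symbols, plane lattices and primes in
progressions, we quote two results, both of which are also used in \cite{BB}.
These are the descent theorem of \cite{CCS}, stated in \S\ref{s:global}, and
the Selberg--Delange theorem, stated in \S\ref{s:tools}.

\section{Preliminaries}\label{s:prelim}

We view $x$ as a matrix with rows $(a,b)$, $(c,d)$ and columns $(a,c)$,
$(b,d)$. Throughout, $P$ is large and
\[
L=\log P,\qquad \cC=\{x\in\ZZ^4:|x|\leq P,\ D\neq0\}.
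\]
As usual, $\mu$ is the M\"obius function and $\omega(n)$ is the number of
primes dividing $n$. Products over primes are taken in increasing order. We
write $\mean{\phi}$ for the mean value of a periodic function on $\ZZ^4$, or of
an integrable function on $\ZZ_p^4$.

Let $\Lambda\subseteq\ZZ^2$ be a lattice of index $z$, with successive minima
$\lambda_1\leq\lambda_2$ for the supremum norm. Then
$z/2\leq\lambda_1\lambda_2\leq z$, and $\Lambda$ has a basis $e_1,e_2$ with
$|e_i|\ll\lambda_i$ (see \cite[Ch.~VIII]{Cassels}). We write $\Lambda^2$ for
the set of $x$ with both rows in $\Lambda$. The implied constants in the next
three lemmas are absolute.

\begin{lemma}\label{lem:upper}
For $n_1,n_2\in\NN$ we have
\[
\#\big(\cC\cap(n_1\Lambda\times n_2\Lambda)\big)\ll\frac{P^4}{n_1n_2z^2}.
\]
\end{lemma}

\begin{proof}
The rows of any $x$ being counted are independent vectors of $\Lambda$, so we
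may assume that $\lambda_2\leq P$. By Cramer's rule, a vector $y_1e_1+y_2e_2$
of norm at most $P/n$ has $y_i\ll P/(n\lambda_i)$. For $n\in\NN$, the number of
such non-zero vectors in $\Lambda$ is therefore
\[
\ll\frac{P}{n\lambda_1}+\frac{P^2}{n^2\lambda_1\lambda_2}\ll\frac{P^2}{nz}.
\]
Apply this with $n=n_1$ and $n=n_2$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\psi:\RR^4\to[-1,1]$ depend only on the signs of $a,b,c,d,\Delta$, and
vanish when $D=0$. Let $\phi:\ZZ^4\to[-1,1]$ be periodic modulo $q$, where
$\gcd(q,z)=1$. Then
\[
\sum_{x\in\cC\cap\Lambda^2}\psi(x)\phi(x)
=\frac{\mean{\phi}P^4}{z^2}\int_{[-1,1]^4}\psi
+O\left(\frac{q\lambda_2P^3}{z^2}\right).
\]
\end{lemma}

\begin{proof}
Put $\delta=q\lambda_2$. If $\delta>P$ the claim follows from
Lemma~\ref{lem:upper}, so suppose that $\delta\leq P$. Use the basis
$qe_1,qe_2$ to tile $\RR^4$ with half-open fundamental parallelepipeds of
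$(q\Lambda)^2$. Each tile has diameter $O(\delta)$ and volume $q^4z^2$. Since
$\gcd(q,z)=1$, it contains exactly one point of $\Lambda^2$ from each class
modulo $q$.

Let $\Psi$ equal $\psi$ for $|x|\leq P$ and $0$ elsewhere. On a tile where
$\Psi$ is constant, the sum of $\Psi\phi$ over the points of $\Lambda^2$ equals
$\mean{\phi}z^{-2}\int\Psi$. On any other tile the two differ by at most
$2z^{-2}$ times its volume. It remains to show that these other tiles have
total volume $O(\delta P^3)$.

Each of them is connected, and so contains a point with $|x|=P$, or with
$|x|<P$ and $D=0$. Hence all their points satisfy $|x|\ll P$ and one of
\[
\big||x|-P\big|\ll\delta,\qquad \min\{|a|,|b|,|c|,|d|\}\ll\delta,\qquad
|\Delta|\ll\delta P.
\]
The first two regions have volume $O(\delta P^3)$. In the third, for given
$(a,b)$, the point $(c,d)$ lies in a strip of area $O(\delta P^2/|(a,b)|)$.
Integrating over $(a,b)$ again gives $O(\delta P^3)$.
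\end{proof}

The lattices that will occur are
\[
\Lambda_{z,s}=\{(y_1,y_2)\in\ZZ^2: sy_1+y_2\equiv0 \pmod z\},
\]
which have index $z$. On average they are not too skew.

\begin{lemma}\label{lem:average}
We have $\sum_{s\bmod z}\lambda_2(\Lambda_{z,s})\ll z^{3/2}\log 2z$.
\end{lemma}

\begin{proof}
We have $\lambda_2\leq z/\lambda_1$ and $\lambda_1\leq\sqrt z$. A given
$y\in\ZZ^2$ lies in $\Lambda_{z,s}$ for at most $\gcd(y_1,y_2,z)$ classes $s$.
The sum is therefore at most
\[
z\sum_{0<|y|\leq\sqrt z}\frac{\gcd(y_1,y_2,z)}{|y|}
\leq z\sum_{n\mid z}\ \sum_{0<|y'|\leq\sqrt z/n}\frac1{|y'|}
\ll z^{3/2}\sum_{n\mid z}\frac1n. \qedhere
\]
\end{proof}

\section{Local constraints}\label{s:local}

Let $\chi_v(t)=(-1,t)_v$. This is the character of $\QQ_v^*$ that equals $1$ on
sums of two squares and $-1$ elsewhere. It is the sign of $t$ for $v=\infty$,
it is trivial for $p\equiv1\pmod4$, and it is $(-1)^{v_p(t)}$ for
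$p\equiv3\pmod4$. For $x\in\QQ_v^4$ with $D\neq0$, put $Q_1=aU^2+bV^2$ and
$Q_2=cU^2+dV^2$, and define
\[
I_v(x)=\{\epsilon\in\{\pm1\}:
\chi_v(Q_1(\xi,\eta))=\chi_v(Q_2(\xi,\eta))=\epsilon
\text{ for some }\xi,\eta\in\QQ_v\}.
\]
Both values $Q_i(\xi,\eta)$ are required to be non-zero. The condition on
$(\xi,\eta)$ is open and invariant under scaling. Thus we may take $\eta=1$,
or, when $v=p$, we may take $(\xi,\eta)$ primitive in $\ZZ_p^2$. Set
\[
w_v(x)=\sum_{\epsilon\in I_v(x)}\epsilon,
\]
and $w_v(x)=0$ if $D=0$. Then $w_v(x)=\epsilon$ if $I_v(x)=\{\epsilon\}$, and
$w_v(x)=0$ if $I_v(x)$ is empty or has two elements.

For $z\in\cB$ let $R_z$ be the set of squares in $(\ZZ/z\ZZ)^*$, so that
$\#R_z=\prod_{p\mid z}\frac{p-1}2$. Define
\[
\ell_p(x)=\#\{s\in R_p: as+b\equiv cs+d\equiv0\pmod p\}
\]
for $p\equiv3\pmod4$, and $\ell_p(x)=0$ for all other primes. Note that
$\ell_p(x)\leq1$ unless $p\mid x$, and that $\ell_p(x)=0$ unless
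$p\mid\Delta$. We call an odd prime \emph{special} for $x$ if it divides a row
or a column of $x$. Special primes also divide $\Delta$.

\begin{lemma}\label{lem:generic}
Let $x\in\ZZ_p^4$ with $D\neq0$, where $p$ is odd and not special for $x$. Then
$w_p(x)=1-\ell_p(x)$.
\end{lemma}

\begin{proof}
Both forms take unit values at $(1,0)$ if $p\nmid ac$, and at $(0,1)$ if
$p\nmid bd$. Otherwise $x$ is diagonal or antidiagonal modulo $p$, and both
take unit values at $(1,1)$. Hence $1\in I_p(x)$. We must show that
$-1\in I_p(x)$ if and only if $\ell_p(x)=1$, and we may assume that
$p\equiv3\pmod4$.

If $-1\in I_p(x)$, then $p$ divides both forms at some primitive $(\xi,\eta)$.
As $p$ divides no column we have $p\nmid\xi\eta$, and so $s=\xi^2/\eta^2$ is
counted by $\ell_p(x)$. Conversely, suppose that $s=t^2$ is counted. As $p$
divides no row we have $p\nmid ac$. For $i=1,2$ the function
$n\mapsto Q_i(t+pn,1)/p$ is then linear and non-constant modulo $p$. Since
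$p\geq3$, some $n$ makes both values units. This gives $-1\in I_p(x)$.
\end{proof}

For the remaining primes, including $2$, the following will suffice.

\begin{lemma}\label{lem:constant}
Let $x,x'\in\ZZ_p^4$ with $D=D(x)\neq0$ and $x'\equiv x\pmod{4pD}$. Then
$w_p(x')=w_p(x)$, and $x'\in S_p$ if and only if $x\in S_p$.
\end{lemma}

\begin{proof}
The ratios $a'/a,\dots,d'/d$ lie in the group $1+4p\Delta\ZZ_p$, and $D(x')/D$
is a unit. This proves the second claim. It also shows that the hypothesis is
symmetric, so we need only check that $I_p(x)\subseteq I_p(x')$. Recall that
the elements of $1+4p\ZZ_p$ are squares.

Let $\epsilon\in I_p(x)$ arise from a primitive $(\xi,\eta)$. The identities
\[
dQ_1-bQ_2=\Delta U^2,\qquad aQ_2-cQ_1=\Delta V^2
\]
show that one of the values $Q_i(\xi,\eta)$ divides $\Delta$ in $\ZZ_p$, say
the second. Choose $\xi',\eta'$ with $a'\xi'^2=a\xi^2$ and
$b'\eta'^2=b\eta^2$. The forms attached to $x'$ then satisfy
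$Q_1'(\xi',\eta')=Q_1(\xi,\eta)$ and
\[
Q_2'(\xi',\eta')=\frac{c'a}{a'}\xi^2+\frac{d'b}{b'}\eta^2
\equiv Q_2(\xi,\eta)\pmod{4p\Delta}.
\]
Thus $Q_2'(\xi',\eta')/Q_2(\xi,\eta)\in1+4p\ZZ_p$, and $\epsilon\in I_p(x')$.
\end{proof}

\begin{lemma}\label{lem:real}
The value of $w_\infty(x)$ depends only on the signs of $a,b,c,d,\Delta$, and
\[
\int_{[-1,1]^4}w_\infty=0,\qquad\int_{[-1,1]^4}w_\infty^2=12.
\]
\end{lemma}

\begin{proof}
The set $I_\infty(x)$ consists of the common signs of $as+b$ and $cs+d$ for
$s>0$. It is determined by the signs of $a,c$ and the order of the points
$0,-b/a,-d/c$, which proves the first claim. The first integral vanishes
because $w_\infty(-x)=-w_\infty(x)$.

If one of $Q_1,Q_2$ is definite, then $\#I_\infty(x)=1$ unless the other is
definite of the opposite sign. If both are indefinite, then $\#I_\infty(x)$ is
$2$ for $ac>0$ and $1$ for $ac<0$. So for $D\neq0$ we have $w_\infty(x)=0$ on
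exactly four of the sixteen orthants, namely $\pm(+,+,-,-)$ and
$\pm(+,-,+,-)$.
\end{proof}

\section{Global constraints}\label{s:global}

Let $x\in\ZZ^4$ with $D\neq0$, and suppose that neither $-ab$ nor $-cd$ is a
square. The descent theorem of Colliot-Th\'el\`ene, Coray and Sansuc
\cite[Cor.~5.2]{CCS} states that $X_x(\QQ)\neq\emptyset$ if and only if, for
some $e\in\QQ^*$, the system
\[
0\neq Y_1^2+Z_1^2=e(aT^2+b),\qquad 0\neq Y_2^2+Z_2^2=e^{-1}(cT^2+d)
\]
is soluble over every $\QQ_v$. In our notation, solubility over $\QQ_v$ means
that $\chi_v(e)\in I_v(x)$. By Lemma~\ref{lem:generic} we have $I_p(x)=\{1\}$
for $p\nmid2\Delta$, so the products below are finite.

\begin{lemma}\label{lem:indicator}
For such $x$, the quantity
\[
\frac12\Big(\prod_vw_v(x)^2-\prod_vw_v(x)\Big)
\]
is $1$ if $X_x$ fails the Hasse principle, and $0$ otherwise.
\end{lemma}

\begin{proof}
By the implicit function theorem, the $\QQ_v$-points of a smooth irreducible
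variety are Zariski dense if there are any. Hence $X_x(\QQ_v)\neq\emptyset$ if
and only if $I_v(x)\neq\emptyset$, and we may assume that this holds for all
$v$.

We claim that $X_x(\QQ)\neq\emptyset$ if and only if there are
$\epsilon_v\in I_v(x)$ with $\prod_v\epsilon_v=1$. Given $e$ as above, take
$\epsilon_v=\chi_v(e)$ and use Hilbert reciprocity. Conversely, given the
$\epsilon_v$, let $e$ be $\epsilon_\infty$ times the product of the odd primes
with $\epsilon_p=-1$. These primes are $3$ modulo $4$, so
$\chi_v(e)=\epsilon_v$ for $v\neq2$, and then for $v=2$ by reciprocity. This
proves the claim. No such choice of signs exists precisely when each $I_v(x)$
has one element and these elements have product $-1$, that is, when
$\prod_vw_v(x)=-1$.
\end{proof}

\section{Asymptotics: first reductions}\label{s:reductions}

There are $O(PL)$ pairs of non-zero integers $a,b$ in $[-P,P]$ with $-ab$ a
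square, as one sees on writing $|a|=n\alpha^2$ and $|b|=n\beta^2$.
Lemma~\ref{lem:indicator} therefore gives
\begin{equation}\label{eq:split}
\NBr(P)=\frac{N_2-N_1}{16}+O(P^3L),\qquad
N_\nu=\sum_{x\in\cC}f_\infty(x)\prod_pf_p(x),
\end{equation}
where $f_\infty=w_\infty^\nu$ and $f_p=\mathbf 1_{S_p}w_p^\nu$. We fix
$\nu\in\{1,2\}$ and put
\[
\sigma_\infty=\int_{[-1,1]^4}f_\infty,\qquad\sigma_p=\mean{f_p},\qquad
k=\lceil\log L/\log2\rceil,\qquad M=L^5.
\]

We begin by making the local factors periodic. Let $\tilde f_p(x)$ be the mean
value of $f_p$ on $x+p^{5k}\ZZ_p^4$. Then $\tilde f_p$ is periodic modulo
$p^{5k}$, with $|\tilde f_p|\leq1$ and $\mean{\tilde f_p}=\sigma_p$.

\begin{lemma}\label{lem:periodic}
Replacing every $f_p$ by $\tilde f_p$ changes $N_\nu$ by $O(P^4/L)$.
\end{lemma}

\begin{proof}
If $p^k$ divides none of $a,b,c,d,\Delta$, then $v_p(4pD)\leq5k$, and
$\tilde f_p(x)=f_p(x)$ by Lemma~\ref{lem:constant}. Since the entries are
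non-zero, there are $O(P^4/p^k)$ elements of $\cC$ with an entry divisible by
$p^k$. If $p^k\mid\Delta$, then the rows of $x$ lie in a common sublattice of
$\ZZ^2$ of index $p^k$. There are $1+p+\dots+p^k$ such lattices, so
Lemma~\ref{lem:upper} again gives $O(P^4/p^k)$ elements. Finally,
$\sum_pp^{-k}\ll2^{-k}\leq1/L$.
\end{proof}

For odd $p$, define $h_p$ by
\[
\tilde f_p=1-\ell_p+h_p.
\]
By Lemma~\ref{lem:generic} we have $h_p(x)=0$ unless $p$ is special for $x$.
Moreover,
\begin{equation}\label{eq:h}
\begin{aligned}
|h_p(x)|&\leq2, & |1-\ell_p(x)|&\leq1 &&\text{if }p\nmid x,\\
|h_p(x)|&\leq p, & |1-\ell_p(x)|&\leq p &&\text{if }p\mid x.
\end{aligned}
\end{equation}
The $x$ for which $p$ is special have density at most $4/p^2$, so
$|\mean{h_p}|\leq9/p^2$. From now on $m$ denotes an odd square-free positive
integer, and $h_m=\prod_{p\mid m}h_p$. By the Chinese remainder theorem
$\mean{h_m}$ is multiplicative in $m$, and
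\begin{equation}\label{eq:hmean}
|\mean{h_m}|\leq9^{\omega(m)}/m^2.
\end{equation}
Being special is a condition of codimension two. As in Ekedahl's sieve
\cite{Ek}, this allows us to discard large $m$.

\begin{lemma}\label{lem:truncate}
We have
\[
N_\nu=\sum_{m\leq M}\sum_{x\in\cC}f_\infty(x)\tilde f_2(x)h_m(x)
\prod_{p\nmid m}(1-\ell_p(x))+O(P^4/L).
\]
\end{lemma}

\begin{proof}
Without the restriction $m\leq M$, this follows from Lemma~\ref{lem:periodic}
on expanding $\prod_{p>2}(1-\ell_p+h_p)$. For $x\in\cC$, let $\kappa$ be the
greatest common divisor of the entries and $r$ the product of the special
primes. Only divisors $m$ of $r$ contribute. By \eqref{eq:h} and the bound
$3^{\omega(r)}\ll r^{1/20}$, those with $m>M$ contribute at most
\[
\kappa\,3^{\omega(r)}(r/M)^{1/5}\ll\kappa r^{1/4}/L\leq(\kappa^2+r^{1/2})/L.
\]
At most $16P^4/\kappa^4$ elements of $\cC$ have a given $\kappa$. At most
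$4^{\omega(r)}\cdot16P^4/r^2$ have a given $r$, since for some factorisation
$r=r_1r_2r_3r_4$ the non-zero integers $a,b,c,d$ are divisible by
$r_1r_3,r_1r_4,r_2r_3,r_2r_4$ respectively. Hence
$\sum_{x\in\cC}(\kappa^2+r^{1/2})\ll P^4$.
\end{proof}

\section{Asymptotics: $\NBr(P)$}\label{s:main}

\subsection{An analytic tool}\label{s:tools}

Let $\alpha=\pm\frac14$. Let $F$ be a multiplicative function supported on
square-free integers, with $F(p)=2\alpha+O(1/p)$ for $p\equiv3\pmod4$ and
$F(p)=O(1/p)$ otherwise. The Selberg--Delange theorem gives, for $t\geq2$,
\begin{equation}\label{eq:SD}
\sum_{n\leq t}F(n)=\frac{c_F}{\Gamma(\alpha)}\,t(\log t)^{\alpha-1}
+O_F\big(t(\log t)^{\alpha-2}\big),
\end{equation}
where $c_F=\prod_p(1+F(p)/p)(1-1/p)^\alpha$. This is a special case of
\cite[Thm.~1]{GK}, whose hypothesis follows from the prime number theorem
modulo $4$.

\begin{lemma}\label{lem:SD}
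If $\alpha=-\frac14$, then
\[
\sum_{n\leq t}\frac{F(n)}n=\frac{c_F}{\Gamma(3/4)(\log t)^{1/4}}
+O_F\big((\log t)^{-5/4}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:SD} and partial summation the series $\sum_nF(n)/n$ converges, and
\[
\sum_{n>t}\frac{F(n)}n=\frac{4c_F}{\Gamma(-1/4)(\log t)^{1/4}}
+O_F\big((\log t)^{-5/4}\big).
\]
By Abel's theorem the full sum is the limit of $\prod_p(1+F(p)p^{-u})$ as
$u\to1^+$. This limit is $0$, since $\sum_pF(p)/p$ diverges to $-\infty$. It
remains to note that $\Gamma(-1/4)=-4\Gamma(3/4)$.
\end{proof}

\subsection{Asymptotic formula for $N_\nu$}

By the Chinese remainder theorem, for $x\in\cC$ we have
\[
\prod_{p\nmid m}(1-\ell_p(x))
=\sum_{\substack{z\in\cB\\ \gcd(z,m)=1}}\mu(z)\,
\#\{s\in R_z:x\in\Lambda_{z,s}^2\}.
\]
We insert this into Lemma~\ref{lem:truncate}. A term can be non-zero only if
$mz\mid\Delta$, and $0<|\Delta|\leq2P^2$. Hence
\begin{equation}\label{eq:sieve}
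N_\nu=\sum_{m\leq M}\ \sum_{\substack{z\in\cB,\ mz\leq2P^2\\ \gcd(z,m)=1}}
\mu(z)\sum_{s\in R_z}N(m,z,s)+O(P^4/L),
\end{equation}
where
\[
N(m,z,s)=\sum_{x\in\cC\cap\Lambda_{z,s}^2}f_\infty(x)\tilde f_2(x)h_m(x)
=\frac{\sigma_\infty\sigma_2\mean{h_m}P^4}{z^2}+E(m,z,s),
\]
say. To bound the errors $E(m,z,s)$ we split the range of $z$ at
\[
z_0=(P/W)^2,\qquad W=(2M)^{5k+3}.
\]
Note that $\log W\ll(\log L)^2$.

Suppose first that $z\leq z_0$. The function $\tilde f_2h_m$ is bounded by $m$
and is periodic modulo $(2m)^{5k}$, which is coprime to $z$.
Lemmas~\ref{lem:count} and \ref{lem:real} give
\[
E(m,z,s)\ll M(2M)^{5k}\lambda_2(\Lambda_{z,s})P^3/z^2.
\]
We sum this over all $s$ modulo $z$, squares or not, using
Lemma~\ref{lem:average}. The contribution to \eqref{eq:sieve} is
\begin{equation}\label{eq:small}
\ll M^2(2M)^{5k}P^3L\sum_{z\leq z_0}z^{-1/2}\ll\frac{P^4L}{M}\leq\frac{P^4}L.
\end{equation}

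For $z>z_0$ we bound the count and its main term separately. If $h_m(x)\neq0$,
we can write $m=m_0m_1m_2m_3m_4$, where $m_0=\gcd(m,a,b,c,d)$, where $m_1,m_2$
divide the first and second rows, and where $m_3,m_4$ divide the first and
second columns. There are $5^{\omega(m)}$ such factorisations, and
$|h_m(x)|\leq2^{\omega(m)}m_0$ by \eqref{eq:h}. The integers
$z,m_0,\dots,m_4$ are pairwise coprime. So if $x\in\Lambda_{z,s}^2$, then
\[
x\in m_0m_1\Lambda\times m_0m_2\Lambda,\qquad
\Lambda=\Lambda_{z,s}\cap(m_3\ZZ\times m_4\ZZ),
\]
and $\Lambda$ has index $m_3m_4z$. By Lemma~\ref{lem:upper} there are
$O(P^4/(m_0mz^2))$ such $x$ in $\cC$. Together with \eqref{eq:hmean}, this
gives
\[
E(m,z,s)\ll\frac{10^{\omega(m)}P^4}{mz^2}.
\]
Since $\#R_z\leq z/2^{\omega(z)}$, the contribution to \eqref{eq:sieve} is
\begin{equation}\label{eq:large}
\ll P^4\prod_{p\leq M}\Big(1+\frac{10}p\Big)
\sum_{\substack{z\in\cB\\ z_0<z\leq2P^2}}\frac1{2^{\omega(z)}z}
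\ll\frac{P^4(\log L)^{12}}{L^{3/4}}.
\end{equation}
Indeed, the product is $O((\log L)^{10})$. The range of $z$ is covered by
$O(\log W)$ dyadic intervals, and each contributes $O(L^{-3/4})$ to the sum, by
\eqref{eq:SD} with $\alpha=\frac14$.

We turn to the main terms. By \eqref{eq:hmean}, dropping the condition
$m\leq M$ from their sum costs
\[
\ll P^4L\sum_{m>M}9^{\omega(m)}m^{-2}\ll P^4LM^{-1/2}\leq P^4/L.
\]
Collecting the terms with $mz=n$, we are left with
\[
\sigma_\infty\sigma_2P^4\sum_{n\leq2P^2}g(n),\qquad
g(n)=\sum_{\substack{mz=n,\ z\in\cB\\ \gcd(z,m)=1}}
\mean{h_m}\frac{\mu(z)\#R_z}{z^2}.
\]
The function $g$ is multiplicative and is supported on odd square-free
integers. For $p\equiv3\pmod4$ we have $\mean{\ell_p}=\#R_p/p^2$. So for every
odd $p$,
\begin{equation}\label{eq:g}
g(p)=\mean{h_p}-\mean{\ell_p}=\sigma_p-1
=-\frac{1-\chi(p)}{4p}+O\Big(\frac1{p^2}\Big),
\end{equation}
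where $\chi$ is the non-trivial character modulo $4$. In particular $g$ does
not depend on $P$, and Lemma~\ref{lem:SD} applies with $F(n)=ng(n)$ and
$t=2P^2$. Recalling \eqref{eq:small} and \eqref{eq:large}, we conclude that
\begin{equation}\label{eq:final}
N_\nu=\frac{\sigma_\infty P^4}{\Gamma(3/4)(2L)^{1/4}}
\prod_p\Big(1-\frac1p\Big)^{-1/4}\sigma_p
+O\left(\frac{P^4(\log L)^{12}}{L^{3/4}}\right).
\end{equation}

\subsection{The constant $\tBr$}

By Lemma~\ref{lem:real} we have $\sigma_\infty=0$ for $\nu=1$, and
$\sigma_\infty=12$ for $\nu=2$. In the latter case $\sigma_p=\tau_p$.
Substituting \eqref{eq:final} into \eqref{eq:split} gives the asymptotic
formula of Theorem~\ref{t:main}, with the stated value of $\tBr$.

By \eqref{eq:g} the factors of the product defining $\tBr$ are
$1+\chi(p)/(4p)+O(p^{-2})$. The product therefore converges, and it is positive
provided that every $\tau_p$ is. Take $x=(1,1,1,2)\in S$. Here $Q_1=U^2+V^2$,
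so $-1\notin I_p(x)$, while $Q_1(1,0)=Q_2(1,0)=1$, so $1\in I_p(x)$. Thus
$w_p(x)=1$ for every $p$. By Lemma~\ref{lem:constant}, a neighbourhood of $x$
in $\ZZ_p^4$ lies in $S_p$ and has $w_p=1$. Hence $\tau_p>0$, and
Theorem~\ref{t:main} is proved.

\end{document}
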